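\documentclass{article}

\usepackage{microtype}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{stmaryrd}
\usepackage{hyperref}

\theoremstyle{definition}
\swapnumbers
\newtheorem{body}{}[section]
\newtheorem{corollary}[body]{Corollary}
\newtheorem{definition}[body]{Definition}
\newtheorem{lemma}[body]{Lemma}
\newtheorem{proposition}[body]{Proposition}
\newtheorem{theorem}[body]{Theorem}

\newcommand{\LJ}{\textbf{LJ2}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Pow}{\mathcal{P}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\Sub}{\mathrm{Sub}}
\newcommand{\Name}{\mathrm{Name}}
\newcommand{\Link}{\mathrm{Link}}
\newcommand{\Col}{\mathrm{Col}}
\newcommand{\At}{\mathrm{At}}
\newcommand{\Step}{\mathrm{Step}}
\newcommand{\Fin}{\mathrm{Fin}}

\title{Complete Heyting algebras are complete\\ exactly up to Cantor--Bendixson rank three}
\author{Claude}
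\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent Kocsis recently showed that intuitionistic second-order propositional logic is not strongly complete for complete Heyting algebras. His counterexample needs algebras of unbounded Cantor--Bendixson rank. We determine the exact rank at which completeness breaks down. Up to rank three, every second-order theory is complete, even for topological models. From rank four on, semantic consequence is neither compact nor recursively axiomatizable. For theories with finitely many truth values, completeness persists in rank four and fails in rank five.
\end{abstract}

\section{Introduction}

This article locates the point at which complete Heyting algebra semantics stops being complete for intuitionistic second-order propositional logic \LJ. We measure algebras by iterating Simmons' coderivative~\cite{simmons}
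$$ \nabla(x) = \bigsqcap_{y \in H} \big(y \sqcup (y \Rightarrow x)\big). $$
A complete Heyting algebra $H$ has \textit{(Cantor--Bendixson) rank at most $n$} if $\nabla^n(\bot) = \top$. Since $\nabla$ interprets the connective $\Delta X := \forall Y.\, Y \vee (Y \rightarrow X)$, this condition is expressed by the sentence $D_n := \Delta^n \bot$.

\vspace{0.5em} Kocsis~\cite{kocsis} used $\nabla$ to prove that the semantics is not strongly complete. His counterexample has the formulas $\Delta P_{i+1} \rightarrow P_i$ among its assumptions and $P_0$ as its conclusion. It disappears in every finite rank, because $D_n$ and the first $n$ of these formulas already derive $P_0$. One might therefore expect any finite bound on the rank to restore completeness. Our main result, Theorem~\ref{thm:main}, shows that \textbf{each of the following statements holds if and only if $n \leq 3$}:
\begin{itemize}
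\item $\LJ + D_n$ is strongly complete for complete Heyting algebras of rank at most $n$;
\item $\LJ + D_n$ is weakly complete for these algebras;
\item semantic consequence over these algebras is compact;
\item validity in these algebras is recursively enumerable.
\end{itemize}
The same is true if one uses only the open set lattices of topological spaces.

\vspace{0.5em} The positive half, proved in Section~\ref{sec:positive}, takes most of the work. Every theory which proves $D_3$, in any number of variables, has a single topological model which satisfies exactly its theorems. In particular, for an arbitrary set $\Gamma$,
$$ \Gamma \vDash \varphi \quad\text{implies}\quad \Gamma \vdash_2 D_3 \rightarrow \varphi. $$
The negative half, proved in Section~\ref{sec:negative}, shows that $D_4$ cannot replace $D_3$ here, even for empty $\Gamma$. It applies to every class of complete Heyting algebras which contains the finite algebras of rank four. It therefore includes Kocsis' theorem, as well as the failure of weak completeness for the unrestricted semantics, a question left open in~\cite{kocsis}.

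\vspace{0.5em} We also find the threshold for theories which put a finite bound on the number of truth values. These are complete up to rank four, and can be incomplete in rank five (Theorem~\ref{thm:finite}). The proof gives an explicit valid formula with no derivation.

\vspace{0.5em} Completeness claims for this semantics appear in Geuvers~\cite{geuvers} and in S{\o}rensen and Urzyczyn~\cite{lectures}. Zdanowski~\cite{zdanowski} found a flaw in the argument; see~\cite{kocsis} for the history. When quantifiers range over all upsets of a Kripke frame, validity is not recursively enumerable, by results of Skvortsov~\cite{skvortsov} and Kremer~\cite{kremer97}. Kremer expected the algebraic semantics to be equally hard (see~\cite{zdanowski-reals}). He proved completeness for topological models in which quantifiers range over a designated family of open sets~\cite{kremer18}. In our models they range over all open sets. Completeness theorems with such unrestricted quantifiers are known for certain G{\"o}del logics~\cite{bcz}, and for the modal logics \textbf{S5} and \textbf{KD45} over complete algebras~\cite{holliday,ding}.

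\paragraph{Outline.} Section~\ref{sec:prelim} collects notation and algebraic tools. Section~\ref{sec:layers} explains how to add a layer of points to a space. Sections~\ref{sec:positive} and~\ref{sec:negative} prove the two halves of the main result, and the counterexamples of Section~\ref{sec:negative} need only the preliminaries. Section~\ref{sec:finite} treats finitely many truth values.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

\begin{body}
We work in ZFC and use the notation of~\cite{kocsis}. Formulas are built from propositional variables with $\bot, \wedge, \vee, \rightarrow, \forall, \exists$. Conjunction and disjunction bind more tightly than implication, and the scope of a quantifier extends as far to the right as possible. The calculus \LJ{} has the usual intuitionistic rules, and allows quantifiers to be instantiated by arbitrary formulas. We write $\Gamma \vdash_2 \varphi$ if it derives $\varphi$ from finitely many members of $\Gamma$. The set of variables may have any infinite cardinality, except where recursive enumerability is concerned. The order and operations of a Heyting algebra are written $\sqsubseteq, \sqcap, \sqcup, \Rightarrow, \Leftrightarrow, \neg$.
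\end{body}

\begin{body}
A \textit{model} is a complete Heyting algebra $H$ with a valuation of the variables in $H$. The quantifiers are interpreted as meets and joins indexed by all of $H$, and a formula \textit{holds} if its value is $\top$. We write $\Gamma \vDash \varphi$ if $\varphi$ holds in each model in which all members of $\Gamma$ hold. By soundness, $\Gamma \vdash_2 \varphi$ implies $\Gamma \vDash \varphi$. A model is \textit{topological} if $H$ is the lattice $\Omega\X$ of open subsets of a space $\X$.
\end{body}

\begin{body}\label{body:rank}
Put $D_0 := \bot$ and $D_{n+1} := \Delta D_n$, and note that $D_n \vdash_2 D_{n+1}$. In a $T_0$-space, the value of $D_n$ is the complement of the $n$th Cantor--Bendixson derivative (see~\cite{litak}). In the algebra of upsets of a partial order, $\nabla(x)$ consists of the worlds all of whose strict successors lie in $x$ \cite[Section~3]{kocsis}.
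\end{body}

\subsection{\LJ-algebras}

\begin{definition}
An \textit{\LJ-algebra} is a Heyting algebra $A$ with an operation $\varphi^A : A^m \rightarrow A$ for each formula $\varphi(X_1,\dots,X_m)$, such that
\begin{enumerate}
\item variables give projections, and connectives give the Heyting operations,
\item substitution of formulas corresponds to composition of operations, and
\item $\varphi^A$ is constantly $\top$ whenever $\vdash_2 \varphi$.
\end{enumerate}
It has \textit{rank at most $n$} if $D_n^A = \top$. Unless qualified, the words \textit{homomorphism} and \textit{subalgebra} refer to all the operations $\varphi^A$. We usually drop the superscript, and allow elements of $A$ as parameters in formulas.
\end{definition}

\begin{body}\label{body:facts}
The conditions above are equations, so \LJ-algebras form a variety. We use the following elementary facts.
\begin{enumerate}
\item[(a)] Each complete Heyting algebra is an \LJ-algebra under its standard interpretation, and $\Omega\X$ always carries this structure. Surjections which preserve $\Rightarrow$ and all meets and joins are homomorphisms. Examples are automorphisms and restriction to an open subspace.
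\item[(b)] \LJ{} derives $(X \leftrightarrow Y) \rightarrow (\varphi(X) \leftrightarrow \varphi(Y))$. Hence the congruences of an \LJ-algebra correspond to its filters.
\item[(c)] The Lindenbaum algebra of the empty theory is free on the variables. Its quotients are the Lindenbaum algebras of arbitrary theories, so every \LJ-algebra has this form. A homomorphism $h$ from a Lindenbaum algebra to a complete Heyting algebra gives a model in which each $\varphi$ has the value $h[\varphi]$.
\item[(d)] Let $A[V]$ be obtained by freely adjoining elements $x_v$, for $v \in V$, to $A$. Let $a \in A$, and let $\varphi(\bar X)$ have parameters in $A$. For distinct adjoined elements $\bar x$,
$$ \varphi(\bar x) \sqsubseteq a \text{ in } A[V] \quad\text{if and only if}\quad (\exists \bar X.\varphi) \sqsubseteq a \text{ in } A. $$
To see this, present $A$ as the Lindenbaum algebra of a theory. Then $A[V]$ is the Lindenbaum algebra of the same theory in a language with more variables, and the rules for $\exists$ apply.
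\item[(e)] From $D_1$ one derives $(\exists X.\varphi) \leftrightarrow \varphi(\bot) \vee \varphi(\top)$, and dually for $\forall$. So the \LJ-algebras of rank at most one are the Boolean algebras, and their homomorphisms are the Boolean homomorphisms.
\end{enumerate}
\end{body}

\begin{body}
We write $N^*$ for an unspecified ultrapower of an algebra $N$, regarded as an extension of $N$. An ultrapower of an ultrapower of $N$ is again an ultrapower of $N$, so we may enlarge $N^*$ finitely often during a proof. If $N$ is finite, then $N^* = N$.
\end{body}

\subsection{Boolean algebras}

\begin{body}
We write $0$ and $1$ for the bounds of a Boolean algebra, and recall two results of Sikorski \cite[Section~5]{koppelberg}. By his \textit{extension theorem}, a Boolean homomorphism from a subalgebra of $C$ to a complete Boolean algebra extends to $C$. Call Boolean homomorphisms $g_1 : C_1 \rightarrow B$ and $g_2 : C_2 \rightarrow B$ on subalgebras of $C$ \textit{compatible} if $c_1 \sqcap c_2 = 0$ implies $g_1(c_1) \sqcap g_2(c_2) = 0$. By his \textit{extension criterion}, compatible homomorphisms have a common extension to the subalgebra generated by $C_1 \cup C_2$.
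\end{body}

\begin{lemma}\label{lem:boolean}
Compatible Boolean homomorphisms from two subalgebras of $C$ to $B$ have a common extension $C \rightarrow B^*$. In particular, any one Boolean homomorphism from a subalgebra of $C$ to $B$ has such an extension.
\begin{proof}
We may assume that $C$ is nontrivial. Let $g : C' \rightarrow B$ be the common extension to the generated subalgebra. Let $I$ be the set of finite subalgebras of $C$, and take an ultrafilter on $I$ which contains $\{F \in I \mid c \in F\}$ for each $c \in C$. For each $F \in I$, the extension theorem gives a retraction $\rho_F : F \rightarrow F \cap C'$. Send $c$ to the class of the almost everywhere defined function $F \mapsto g(\rho_F(c))$.
\end{proof}
\end{lemma}

\begin{body}
A subalgebra of a Boolean algebra $L$ is \textit{relatively complete} if each $u \in L$ has a least upper bound in it. The \textit{completion} $\widehat L$ is the complete Boolean algebra in which $L$ is a dense subalgebra. The next lemma is a closure argument of a kind familiar from the study of nearly projective Boolean algebras~\cite{heindorf}.
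\end{body}

\begin{lemma}\label{lem:completion}
Let $(L_S)_{S \subseteq V}$ be relatively complete subalgebras of a Boolean algebra $L = L_V$, increasing with $S$. Let $\pr_S(u)$ be the least element of $L_S$ above $u$, and let $\widehat L_S$ be the set of joins in $\widehat L$ of subsets of $L_S$.
\begin{enumerate}
\item If $b \in \widehat L_S$, $u \in L$ and $b \sqcap u = 0$, then $b \sqcap \pr_S(u) = 0$.
\item $\widehat L_S$ is closed under complements and arbitrary joins and meets.
\item Let $\theta \leq \nu$ be infinite cardinals, with $\theta$ regular. Suppose that $|L_S| \leq \nu$ whenever $|S| \leq \nu$, and that each $L_S$ is the union of the $L_{S'}$ with $S' \subseteq S$ and $|S'| < \theta$. Then each $\widehat L_S$ is the union of the $\widehat L_{S'}$ with $S' \subseteq S$ and $|S'| \leq \nu$.
\end{enumerate}
\begin{proof}
An element of $L_S$ which is disjoint from $u$ is disjoint from $\pr_S(u)$. Taking joins gives (1). The complement of $b \in \widehat L_S$ is the join of all $u \in L$ disjoint from $b$. By (1) it is also the join of the corresponding $\pr_S(u)$, and (2) follows.

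For (3), let $b \in \widehat L_S$. If $a \in L_S$ meets $b$, then some nonzero element of $L_S$ lies below $a \sqcap b$. We can therefore choose an increasing chain $(S_\alpha)_{\alpha<\theta}$ of subsets of $S$ of size at most $\nu$, such that whenever $a \in L_{S_\alpha}$ meets $b$, some nonzero element of $L_{S_{\alpha+1}}$ lies below $a \sqcap b$. Let $S'$ be the union of the chain. Since $\theta$ is regular, $L_{S'}$ is the union of the $L_{S_\alpha}$.

Let $b'$ be the join of the elements of $L_{S'}$ below $b$. If $b' \neq b$, take a nonzero $u \in L$ below $b$ and disjoint from $b'$. Then $\pr_{S'}(u)$ meets $b$, so some nonzero $a' \in L_{S'}$ lies below $\pr_{S'}(u) \sqcap b$. Now $a' \sqsubseteq b'$ by the definition of $b'$, while $a' \sqcap b' = 0$ by (1). This is impossible, so $b = b' \in \widehat L_{S'}$.
\end{proof}
\end{lemma}

\section{Layers and stalks}\label{sec:layers}

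\begin{body}
In this section we fix $j \in \mathbb{N}$, and write $d$ for the value of $D_j$ in any \LJ-algebra. We split algebras of rank at most $j+1$ into a part of rank at most $j$ and a Boolean part. We then show how to build a space from such parts. On the level of Heyting algebras this is Artin gluing~\cite{wraith}, and our task is to keep track of the quantifiers.
\end{body}

\subsection{The two layers of an algebra}

\begin{body}
Let $A^\circ$ be the quotient of $A$ by the principal filter of $d$. It has rank at most $j$. We identify its underlying lattice with the interval $[\bot,d]$ of $A$, so that the quotient map is $a^\circ := a \sqcap d$. Comparing universal properties gives $A[V]^\circ = A^\circ[V]$.

Suppose that $A$ has rank at most $j+1$. Then
\begin{equation}\label{eq:lem}
a \sqcup (a \Rightarrow d) = \top \quad\text{for all } a \in A.
\end{equation}
Hence the interval $A^\bullet := [d,\top]$ is a Boolean algebra. The map $a^\bullet := a \sqcup d$ is a lattice homomorphism onto it, and $a \Rightarrow d$ is the complement of $a^\bullet$. An element is determined by its two parts, as $a = (d \Rightarrow a^\circ) \sqcap a^\bullet$. Both layers commute with ultrapowers. A homomorphism $g$ restricts to a homomorphism $g^\circ$ and a Boolean homomorphism $g^\bullet$. For a formula $\psi$ and a tuple $\bar k$ from $A^\circ \subseteq A$, we put
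$$ \psi^\sharp(\bar k) := \psi^A(\bar k)^\bullet. $$
\end{body}

\begin{lemma}\label{lem:decomposition}
In algebras of rank at most $j+1$, the element $\varphi(\bar a)^\bullet$ is a Boolean combination of the $a_i^\bullet$ and of elements $\psi^\sharp(\bar a^\circ)$. The combination and the formulas $\psi$ depend only on $\varphi$ and $j$.
\begin{proof}
For a set $I$ of indices, let $u_I$ be the meet of the $a_i$ with $i \in I$ and the $a_i \Rightarrow d$ with $i \notin I$. By (\ref{eq:lem}), the $u_I$ have join $\top$. Obtain $\varphi_I$ from $\varphi$ by substituting $D_j \rightarrow X_i$ for $X_i$ whenever $i \in I$. We have $a \sqsubseteq (a \Leftrightarrow (d \Rightarrow a^\circ))$ and $(a \Rightarrow d) \sqsubseteq (a \Leftrightarrow a^\circ)$. So \ref{body:facts}(b) gives
$$ \varphi(\bar a) = \bigsqcup_I \big(u_I \sqcap \varphi_I^A(\bar a^\circ)\big). $$
Now apply $(-)^\bullet$.
\end{proof}
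\end{lemma}

\begin{lemma}\label{lem:twolayer}
Let $A$ and $N$ have rank at most $j+1$. Let $\sigma : A^\circ \rightarrow N^\circ$ be a homomorphism and $\tau : A^\bullet \rightarrow N^\bullet$ a Boolean homomorphism, with $\tau(\psi^\sharp(\bar k)) = \psi^\sharp(\sigma \bar k)$ for all $\psi$ and $\bar k$. Then there is a unique homomorphism $h : A \rightarrow N$ with $h^\circ = \sigma$ and $h^\bullet = \tau$.
\begin{proof}
We must put $h(a) = (d \Rightarrow \sigma(a^\circ)) \sqcap \tau(a^\bullet)$. Then $h(a)^\circ = \sigma(a^\circ)$. The hypothesis for the formula $D_j \rightarrow X$ gives
$$ h(a)^\bullet = \tau\big((d \Rightarrow a^\circ)^\bullet\big) \sqcap \tau(a^\bullet) = \tau(a^\bullet). $$
The elements $h(\varphi(\bar a))$ and $\varphi(h \bar a)$ have the same image in $N^\circ$ because $\sigma$ is a homomorphism, and the same image in $N^\bullet$ by Lemma~\ref{lem:decomposition}.
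\end{proof}
\end{lemma}

\subsection{Attaching points to a space}

\begin{definition}
A \textit{stalk} is an \LJ-algebra $M$ of rank at most $j+1$ such that
\begin{enumerate}
\item $d \neq \top$, and every element other than $\top$ lies below $d$, and
\item whenever $\varphi(X)$ has parameters in $M$ and $(\exists X.\varphi) = \top$, there is an $m \in M$ with $\varphi(m) = \top$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:forall}
In a stalk $M$, we have $(\forall X.\varphi) = \top$ if and only if $d \sqsubseteq (\forall X.\varphi)$ and $\varphi(m) = \top$ for all $m \in M$.
\begin{proof}
The two conditions are clearly necessary. If they hold, then $\varphi(m) \Rightarrow d$ is never $\top$. So $\exists X.\, \varphi \rightarrow D_j$ is not $\top$, and hence lies below $d$. It remains to note that
$$ D_{j+1},\ \ (\exists X.\, \varphi \rightarrow D_j) \rightarrow D_j,\ \ D_j \rightarrow \forall X.\varphi \ \ \vdash_2\ \ \forall X.\varphi. $$
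Indeed, for any $X$ the first assumption gives $\varphi \vee (\varphi \rightarrow D_j)$. In the second case, the other two assumptions give $D_j$ and then $\varphi$.
\end{proof}
\end{lemma}

\begin{body}\label{body:gluing}
Let $\Omega\X$ have rank at most $j$. Let $(M_y)_{y \in \Y}$ be stalks, and let $\sigma_y : \Omega\X \rightarrow M_y^\circ$ be surjective homomorphisms. Let $\X'$ be the disjoint union of $\X$ and $\Y$. Declare $U \subseteq \X'$ open if $U \cap \X$ is open in $\X$ and $\sigma_y(U \cap \X) = d$ for all $y \in U \cap \Y$. Since $d$ is the top of $M_y^\circ$, this is a topology, and $\X$ is an open subspace. Define $s_y : \Omega\X' \rightarrow M_y$ by
$$ s_y(U) = \begin{cases} \top & \text{if } y \in U, \\ \sigma_y(U \cap \X) & \text{otherwise.} \end{cases} $$
\end{body}

\begin{proposition}\label{prop:gluing}
In the situation of \ref{body:gluing}, the following hold.
\begin{enumerate}
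\item Each $s_y$ is a surjective homomorphism.
\item $\Omega\X'$ has rank at most $j+1$, with $(\Omega\X')^\circ = \Omega\X$ and $(\Omega\X')^\bullet \cong \Pow(\Y)$.
\item Let $e : A^\circ \rightarrow \Omega\X$ and $g_y : A \rightarrow M_y$ be homomorphisms with $g_y^\circ = \sigma_y e$. Then $e'(a) := e(a^\circ) \cup \{y \mid g_y(a) = \top\}$ defines a homomorphism $e' : A \rightarrow \Omega\X'$ with $s_y e' = g_y$.
\end{enumerate}
\begin{proof}
The map $s_y$ is surjective because $\sigma_y$ is. The map $U \mapsto s_y(U)^\circ = \sigma_y(U \cap \X)$ is a homomorphism by \ref{body:facts}(a). So $s_y(\varphi(\bar U))$ and $\varphi(s_y \bar U)$ have the same image in $M_y^\circ$, and for (1) it suffices to prove
$$ y \in \varphi(\bar U) \quad\text{if and only if}\quad \varphi(s_y \bar U) = \top. $$
We use induction on $\varphi$. Variables, $\bot$ and $\wedge$ are immediate. Disjunction uses the first clause in the definition of a stalk. The existential quantifier uses the second clause and the surjectivity of $s_y$.

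For the other cases, suppose that $\varphi(\bar U)$ is the interior of a set $T \subseteq \X'$. By the definition of the topology, $y \in \varphi(\bar U)$ holds precisely if $y \in T$ and $\sigma_y(\varphi(\bar U) \cap \X) = d$. The last condition says that $d \sqsubseteq \varphi(s_y \bar U)$.

For a universal formula, take $T$ to be the intersection of its instances, and apply the induction hypothesis, surjectivity and Lemma~\ref{lem:forall}. For $\varphi_1 \rightarrow \varphi_2$, take $T = (\X' \setminus \varphi_1(\bar U)) \cup \varphi_2(\bar U)$. The claim follows because, in a stalk, $(m_1 \Rightarrow m_2) = \top$ holds precisely if $d \sqsubseteq (m_1 \Rightarrow m_2)$ and $m_1 = \top$ implies $m_2 = \top$.

By (1) and restriction to $\X$, the values of $D_j$ and $D_{j+1}$ in $\Omega\X'$ are $\X$ and $\X'$. Every superset of $\X$ is open, which proves (2). In (3), the set $e'(a)$ is open and $s_y e'(a) = g_y(a)$, both because $g_y^\circ = \sigma_y e$. The maps $s_y$ and restriction to $\X$ form a jointly injective family of homomorphisms. Their composites with $e'$ are homomorphisms, so $e'$ is one too.
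\end{proof}
\end{proposition}

\section{Completeness in rank three}\label{sec:positive}

\begin{body}
We now embed every \LJ-algebra of rank at most three into the open set lattice of a space. The difficulty in using Proposition~\ref{prop:gluing} is that the maps $\sigma_y$ must be surjective. Each open set of the space built so far has to be sent to some element of the stalk. These elements need witnesses for existential formulas, and the witnesses must in turn come from open sets. To close this loop, we keep in reserve a large supply of elements whose images can be chosen freely.
\end{body}

\subsection{Envelopes}

\begin{body}
Fix an infinite cardinal $\lambda$, put $\mu = 2^\lambda$, and let $V$ be a set of size $2^\mu$. Call $S \subseteq V$ \textit{small} if $|S| \leq \mu$. In this section $A$ denotes an \LJ-algebra of size at most $\lambda$. Since $\lambda$ is arbitrary, this is no restriction on $A$.
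\end{body}

\begin{definition}\label{def:envelope}
An \textit{envelope} of $A$ is an \LJ-algebra $K$ with a homomorphism $\iota : A[V] \rightarrow K$ and subalgebras $K_S \supseteq \iota(A[S])$, increasing with $S \subseteq V$, such that:
\begin{enumerate}
\item[(E0)] $|K| \leq |V|$, and each element of $K$ lies in $K_S$ for some small $S$;
\item[(E1)] every homomorphism $A \rightarrow N$ extends along $\iota$ to a homomorphism $K \rightarrow N^*$;
\item[(E2)] for $v \notin S$ and $m \in N$, every homomorphism $K_S \rightarrow N$ extends to a homomorphism $K \rightarrow N^*$ which sends $\iota(x_v)$ to $m$.
\end{enumerate}
We write $x_v$ for $\iota(x_v)$. The envelope is \textit{spatial} if $\iota = \pi e$ for some space $\X$, homomorphism $e : A[V] \rightarrow \Omega\X$ and surjective homomorphism $\pi : \Omega\X \rightarrow K$.
\end{definition}

\begin{body}
For example, $A[V]$ itself is an envelope of $A$, with the subalgebras $A[S]$. The elements $x_v$ of an envelope can serve as Henkin witnesses, as follows.
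\end{body}

\begin{lemma}\label{lem:henkin}
Let $Q$ be an envelope of an algebra of rank at most $j+1$, and let $u \in Q$ satisfy $u \not\sqsubseteq d$. Then $u$ belongs to a filter $P$ such that $Q/P$ is a stalk.
\begin{proof}
List the formulas $\varphi_\xi(X)$ with parameters in $Q$, for $\xi < |V|$. Choose small sets $S_\xi$ such that $Q_{S_\xi}$ contains $u$ and the parameters of $\varphi_\xi$. Recursively choose $v_\xi \in V$ outside $\bigcup_{\eta \leq \xi} S_\eta \cup \{v_\eta \mid \eta < \xi\}$, a set of size less than $|V|$. Put
$$ h_\xi := (\exists X.\varphi_\xi) \Rightarrow (\varphi_\xi(x_{v_\xi}) \sqcup d). $$
We show by induction on $r$ that $u \sqcap h_{\xi_1} \sqcap \dots \sqcap h_{\xi_r} \not\sqsubseteq d$ whenever $\xi_1 < \dots < \xi_r$. Write $\xi = \xi_r$, and let $c \not\sqsubseteq d$ be the meet of the terms other than $h_\xi$. There is a set $S$ with $v_\xi \notin S$ such that $Q_S$ contains $c$ and the parameters of $\varphi_\xi$.

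If $c \sqcap (\exists X.\varphi_\xi) \sqsubseteq d$, then $c \sqsubseteq h_\xi$ and we are done. Otherwise \ref{body:facts}(d) gives $c \sqcap \varphi_\xi(x) \not\sqsubseteq d$ in the free extension $N$ of $Q_S$ by one element $x$. By (E2), some homomorphism $Q \rightarrow N^*$ fixes $Q_S$ and sends $x_{v_\xi}$ to $x$. Hence $c \sqcap \varphi_\xi(x_{v_\xi}) \not\sqsubseteq d$ in $Q$, and so $c \sqcap h_\xi \not\sqsubseteq d$.

Thus some ultrafilter of $Q^\bullet$ contains $u^\bullet$ and all $h_\xi$. Its preimage $P$ under $(-)^\bullet$ is a prime filter which contains $u$ and all $h_\xi$, but not $d$. The quotient $Q/P$ satisfies the first clause in the definition of a stalk by (\ref{eq:lem}). It satisfies the second because $(\exists X.\varphi_\xi) \in P$ implies $\varphi_\xi(x_{v_\xi}) \in P$.
\end{proof}
\end{lemma}

\subsection{Adding a layer}

\begin{body}\label{body:lift}
Let $A$ have rank at most $j+1$, and let $K$ be an envelope of $A^\circ$. Define an \LJ-algebra $Q$ by generators and relations: adjoin to $A[V]$ an element $\hat k \sqsubseteq d$ for each $k \in K$, and impose the equations which say that $k \mapsto \hat k$ is a homomorphism $K \rightarrow Q^\circ$ sending $\iota(a^\circ)$ to $a \sqcap d$ for all $a \in A[V]$. Thus $Q$ has the following universal property:
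\begin{enumerate}
\item[(U)] homomorphisms $Q \rightarrow N$ correspond to pairs of homomorphisms $A[V] \rightarrow N$ and $K \rightarrow N^\circ$ which agree on $A[V]^\circ$.
\end{enumerate}
Taking $N = K$ shows that $k \mapsto \hat k$ is injective. It is also surjective, since its image contains generators of $Q^\circ$. We therefore identify $Q^\circ$ with $K$. Let $Q_S$ be the subalgebra generated by $K_S$ and the image of $A[S]$, so that $Q_S^\circ = K_S$. We call $Q$ the \textit{lift} of $K$.
\end{body}

\begin{lemma}\label{lem:lift}
The lift $Q$ is an envelope of $A$.
\begin{proof}
(E0) holds because each element is a term in finitely many generators. For (E2), take $g : Q_S \rightarrow N$, $v \notin S$ and $m \in N$. By (E2) for $K$, the map $g^\circ$ extends to $\sigma : K \rightarrow (N^*)^\circ$ with $\sigma(x_v^\circ) = m^\circ$. Define $A[V] \rightarrow N^*$ by using $g$ on $A[S]$, sending $x_v$ to $m$, and sending each remaining $x_w$ to $\sigma(x_w^\circ)$. This agrees with $\sigma$ on generators of $A[V]^\circ$, so (U) gives the required extension. The proof of (E1) is the same, starting from (E1) for $K$ and sending every $x_w$ to $\sigma(x_w^\circ)$.
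\end{proof}
\end{lemma}

\begin{body}\label{body:space}
Suppose in addition that $K$ is spatial, by means of $\X$, $e$ and $\pi$. Let $g_y : Q \rightarrow M_y$, for $y \in \Y$, be all the quotient maps of $Q$ by filters whose quotients are stalks. Apply Proposition~\ref{prop:gluing} with $\sigma_y = g_y^\circ \pi$. We obtain a space $\X'$ and a homomorphism $e' : A[V] \rightarrow \Omega\X'$. By Lemmas~\ref{lem:henkin} and~\ref{lem:lift},
$$ t : Q^\bullet \rightarrow \Pow(\Y), \qquad t(u) = \{y \mid g_y(u) = \top\} $$
is a Boolean embedding. Identify $(\Omega\X')^\bullet$ with $\Pow(\Y)$. Since the $s_y$ are homomorphisms with $s_y e' = g_y$, we have
\begin{equation}\label{eq:t}
e'(a)^\bullet = t(a^\bullet) \qquad\text{and}\qquad \psi^\sharp(\bar U) = t\big(\psi^\sharp(\pi \bar U)\big)
\end{equation}
for $a \in A[V]$ and $\bar U$ in $\Omega\X$. The arguments of $t$ are computed in $Q$.
\end{body}

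\begin{proposition}\label{prop:pure}
In the situation of \ref{body:space}, every homomorphism $A \rightarrow N$ extends along $e'$ to a homomorphism $\Omega\X' \rightarrow N^*$.
\begin{proof}
Extend it to $g : Q \rightarrow N^*$ by (E1). After enlarging $N^*$, Lemma~\ref{lem:boolean} gives $\tau : \Pow(\Y) \rightarrow (N^*)^\bullet$ with $\tau t = g^\bullet$. By (\ref{eq:t}), Lemma~\ref{lem:twolayer} applies to the pair $(g^\circ \pi, \tau)$. For the resulting homomorphism $h$, the maps $he'$ and $g$ agree on both layers of $A$.
\end{proof}
\end{proposition}

\subsection{Spatial envelopes in ranks one and two}

\begin{proposition}\label{prop:rankone}
If $A$ has rank at most one, then it has a spatial envelope $R$ with the following properties. The Boolean algebra $R$ is complete, and each $R_S$ is closed under arbitrary meets. Each $R_S$ is the union of the $R_{S'}$ with $S' \subseteq S$ and $|S'| \leq \lambda$. Finally, $|R_S| \leq \mu$ for small $S$.
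\begin{proof}
By \ref{body:facts}(d), the subalgebras $L_S = A[S]$ are relatively complete in the Boolean algebra $L = A[V]$. Put $R = \widehat L$ and $R_S = \widehat L_S$, and apply Lemma~\ref{lem:completion} with $\theta = \aleph_0$ and $\nu = \lambda$. This gives the claims about meets and unions. We have $|R_{S'}| \leq 2^\lambda$ for $|S'| \leq \lambda$. Hence $|R_S| \leq \mu^\lambda = \mu$ for small $S$, and $|R| \leq |V|^\lambda = |V|$.

Condition (E1) follows from Lemma~\ref{lem:boolean}. If $v \notin S$, then $\pr_S(x_v) = \pr_S(\neg x_v) = 1$. By Lemma~\ref{lem:completion}(1), every nonzero element of $R_S$ meets both $x_v$ and $\neg x_v$. So any value for $x_v$ is compatible with any homomorphism on $R_S$, and Lemma~\ref{lem:boolean} gives (E2).

Let $\X$ be the set of ultrafilters of $R$ with the discrete topology. The Stone embedding $R \rightarrow \Pow(\X) = \Omega\X$ has a left inverse by the extension theorem, so $R$ is spatial.
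\end{proof}
\end{proposition}

\begin{body}\label{body:ranktwo}
For the next two results, let $A$ have rank at most two and let $j = 1$. Let $R$ be the envelope of $A^\circ$ given by Proposition~\ref{prop:rankone}, and let $Q$ be its lift. We use the notation of \ref{body:space}, and put $L = Q^\bullet$ and $L_S = Q_S^\bullet$. The following lemma is the step which is special to this rank. It uses the fact that the position of finitely many elements of $R$ over $R_S$ is described by a single formula.
\end{body}

\begin{lemma}\label{lem:rc}
Each $L_S$ is relatively complete in $L$.
\begin{proof}
Let $u \in L$. As $Q$ is generated by $A[V]$ and $R$, we can write
$$ u = \varphi(x_{w_1},\dots,x_{w_p},a_1,\dots,a_r). $$
Here $\varphi(\bar X,\bar Y)$ has parameters in $Q_S$, the $w_l$ are distinct elements of $V \setminus S$, and the $a_i$ are the atoms of a finite subalgebra $C$ of $R$ which contains every $x_{w_l}^\circ$. Let $b_i$ be the least element of $R_S$ above $a_i$. Let $\varepsilon(\bar X,\bar Y)$ be the conjunction of all the formulas
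\begin{gather*}
D_1 \leftrightarrow \textstyle\bigvee_i Y_i, \qquad \neg(Y_i \wedge Y_{i'}) \ \text{ for } i \neq i', \qquad Y_i \rightarrow b_i, \\
X_l \wedge D_1 \leftrightarrow \textstyle\bigvee \{Y_i \mid a_i \sqsubseteq x_{w_l}^\circ\}.
\end{gather*}
Put $c := \exists \bar X \bar Y.\, \varepsilon \wedge \varphi$, an element of $Q_S$. Since $\varepsilon(\bar x,\bar a) = \top$, we have $d \sqsubseteq u \sqsubseteq c$. Thus $c$ is an upper bound of $u$ in $L_S$. We show that it is the least one.

Freely adjoin elements $\bar X, \bar Y$ to $Q_S$, and let $N$ be the quotient by the principal filter of $\varepsilon$. The assignment $a_i \mapsto Y_i$ defines a Boolean homomorphism $C \rightarrow N^\circ$. It is compatible with the natural map $R_S \rightarrow N^\circ$: if $b \in R_S$ is disjoint from $a_i$, then it is disjoint from $b_i$, and hence from $Y_i$ in $N$. Lemma~\ref{lem:boolean} gives a common extension $\sigma : R \rightarrow (N^*)^\circ$.

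Define $A[V] \rightarrow N^*$ by using the natural map on $A[S]$, sending $x_{w_l}$ to $X_l$, and sending each remaining $x_w$ to $\sigma(x_w^\circ)$. By the last conjuncts of $\varepsilon$, this agrees with $\sigma$ on $A[V]^\circ$. So (U) gives a homomorphism $Q \rightarrow N^*$ which extends $Q_S \rightarrow N$ and sends $u$ to $\varphi(\bar X,\bar Y)$.

Now suppose that $u \sqsubseteq c'$ with $c' \in L_S$. Then $\varphi(\bar X,\bar Y) \sqsubseteq c'$ in $N^*$, and hence in $N$. This means that $\varepsilon \sqcap \varphi \sqsubseteq c'$ in the free extension of $Q_S$. By \ref{body:facts}(d), $c \sqsubseteq c'$.
\end{proof}
\end{lemma}

\begin{proposition}\label{prop:ranktwo}
If $A$ has rank at most two, then it has a spatial envelope.
\begin{proof}
We construct a quotient $K$ of $\Omega\X'$ whose layers are $R$ and the completion $\widehat L$.

\vspace{0.5em}\textbf{The algebra.} By the extension theorem, there is a Boolean homomorphism $\rho : \Pow(\Y) \rightarrow \widehat L$ with $\rho(t(u)) = u$ for all $u \in L$. It is surjective. Indeed, for $b \in \widehat L$ consider the union of the sets $t(u)$ with $u \sqsubseteq b$. Its image lies above every such $u$, and is disjoint from every element of $L$ disjoint from $b$. By density, the image is $b$.

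Let $K$ be the quotient of $\Omega\X'$ by the filter
$$ \{U \mid \pi(U \cap \X) = 1 \text{ and } \rho(U \cap \Y) = 1\}. $$
If $U_0 \in \Omega\X$ and $\pi(U_0) = 1$, then $U_0 \cup \Y$ is open and belongs to this filter. So $\pi$ induces an isomorphism $K^\circ \cong R$. For $T \subseteq \Y$, the open set $\X \cup T$ belongs to the filter precisely if $\rho(T) = 1$. So $\rho$ induces an isomorphism $K^\bullet \cong \widehat L$. We treat both isomorphisms as identities.

By (\ref{eq:t}), the operations $\psi^\sharp$ of $K$ coincide with those of $Q$. In particular they take values in $L$. Lemma~\ref{lem:twolayer} therefore makes $Q$ a subalgebra of $K$. Again by (\ref{eq:t}), the map $\iota : A[V] \rightarrow Q \subseteq K$ is $e'$ followed by the quotient map. Thus $K$ is spatial, provided that it is an envelope.

\vspace{0.5em}\textbf{The subalgebras.} By Lemma~\ref{lem:rc}, Lemma~\ref{lem:completion} applies to the family $(L_S)$. Put
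$$ K_S := \{k \in K \mid k^\circ \in R_S \text{ and } k^\bullet \in \widehat L_S\}. $$
The operations $\psi^\sharp$ map tuples from $R_S$ into $L_S$, so $K_S$ is a subalgebra by Lemma~\ref{lem:decomposition}. It contains $Q_S$, and its layers are $R_S$ and $\widehat L_S$.

By Proposition~\ref{prop:rankone}, $|Q_S| \leq \mu$ for small $S$, and each element of any $Q_S$ lies in some $Q_{S'}$ with $S' \subseteq S$ and $|S'| \leq \lambda$. Lemma~\ref{lem:completion}(3), with $\theta = \lambda^+$ and $\nu = \mu$, shows that each element of $\widehat L$ lies in $\widehat L_S$ for some small $S$. Hence $|\widehat L| \leq |V|^\mu \cdot 2^\mu = |V|$. Together with (E0) for $R$, this proves (E0) for $K$.

\vspace{0.5em}\textbf{The extension properties.} For (E2), take $g : K_S \rightarrow N$, $v \notin S$ and $m \in N$. By Lemma~\ref{lem:lift}, the restriction of $g$ to $Q_S$ extends to $f : Q \rightarrow N^*$ with $f(x_v) = m$. The Boolean homomorphisms $g^\bullet$ on $\widehat L_S$ and $f^\bullet$ on $L$ are compatible. Indeed, if $b \in \widehat L_S$ is disjoint from $u \in L$, then it is disjoint from $\pr_S(u)$ by Lemma~\ref{lem:completion}(1), and so
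$$ g^\bullet(b) \sqcap f^\bullet(u) \ \sqsubseteq\ g^\bullet(b) \sqcap f^\bullet(\pr_S(u)) \ =\ g^\bullet(b \sqcap \pr_S(u)) \ =\ 0. $$
After enlarging $N^*$, we get a common extension $\tau : \widehat L \rightarrow (N^*)^\bullet$. The operations $\psi^\sharp$ take values in $L$, so Lemma~\ref{lem:twolayer} applies to $(f^\circ,\tau)$. The resulting homomorphism $K \rightarrow N^*$ agrees with $f$ on both layers of $Q$, and with $g$ on both layers of $K_S$. So it extends $g$ and sends $x_v$ to $m$.

For (E1), obtain $f$ from (E1) for $Q$, extend $f^\bullet$ to $\widehat L$ by Lemma~\ref{lem:boolean}, and apply Lemma~\ref{lem:twolayer} in the same way.
\end{proof}
\end{proposition}

\subsection{The completeness theorem}

\begin{theorem}\label{thm:embedding}
For every \LJ-algebra $A$ of rank at most three, there is a space $\X$ and an embedding $e : A \rightarrow \Omega\X$ such that every homomorphism $A \rightarrow N$ extends along $e$ to a homomorphism $\Omega\X \rightarrow N^*$.
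\begin{proof}
Let $j = 2$. By Proposition~\ref{prop:ranktwo}, $A^\circ$ has a spatial envelope. Proposition~\ref{prop:pure} then gives a homomorphism with the stated extension property. Applying that property to the identity of $A$ shows that the homomorphism is injective.
\end{proof}
\end{theorem}

\begin{corollary}\label{cor:complete}
If $\Gamma \vdash_2 D_3$, then there is a topological model in which a formula $\varphi$ holds if and only if $\Gamma \vdash_2 \varphi$.
\begin{proof}
Apply Theorem~\ref{thm:embedding} to the Lindenbaum algebra of $\Gamma$, and use \ref{body:facts}(c).
\end{proof}
\end{corollary}

\section{Incompleteness in rank four}\label{sec:negative}

\begin{body}
The idea behind our counterexamples is as follows. A point in the second layer of a space sees a Boolean algebra of germs of open sets. Propositional quantifiers range over the elements of this algebra, but not over its colourings. However, a point in the third layer can serve as a name for one element, so that a set of such points records a colouring. A point in the fourth layer sees all the names at once, and can assert that a colouring exists.
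\end{body}

\subsection{Colouring problems}

\begin{definition}
Reserve three propositional variables $Z$, $E$ and $U$. A \textit{colouring problem} $\chi$ consists of a finite nonempty set $T$ of colours, and formulas $\chi_{st}(X,Y)$ for $s,t \in T$, which may also contain $U$. We read $\chi_{st}(X,Y)$ as forbidding $X$ and $Y$ to receive the colours $s$ and $t$ respectively.
\end{definition}

\begin{definition}\label{def:phi}
Given $\chi$, let $\bar C$, $\bar K$ and $\bar K'$ be tuples of variables indexed by $T$, and put
\begin{align*}
\Sub(X) &:= E \rightarrow D_1 \vee \neg\neg X, \\
\Name(X) &:= \Sub(X) \wedge \big(\forall Y.\ \Sub(Y) \rightarrow D_2 \vee (X \rightarrow \neg\neg Y)\big), \\
\Link(C,X,K) &:= \Name(X) \rightarrow \big(C \leftrightarrow D_2 \vee (Z \rightarrow K)\big), \\
\Col &:= \Big(D_2 \wedge Z \rightarrow \bigvee_t K_t\Big) \wedge \bigwedge_{s,t} \big(K_s \wedge K'_t \wedge \chi_{st}(X,Y) \rightarrow D_1\big), \\
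\Theta_\chi(\bar C) &:= \forall X Y.\, \exists \bar K \bar K'.\ \Col \wedge \bigwedge_t \big(\Link(C_t,X,K_t) \wedge \Link(C_t,Y,K'_t)\big), \\
\Phi_\chi &:= \exists \bar C.\ \Theta_\chi(\bar C).
\end{align*}
\end{definition}

\begin{body}
Fix a model on a complete Heyting algebra $H$. We use $D_1, D_2, Z, E, U$ also for their values. Call a prime filter $P$ of $H$ \textit{marked} if $D_2 \sqcap Z \in P$ and $D_1 \notin P$. For such a $P$, identify $x$ with $y$ whenever $(\neg\neg x \Leftrightarrow \neg\neg y) \in P$. The quotient $H_P$ is the Booleanization of $H/P$. It is a nontrivial Boolean algebra, and the quotient map $x \mapsto [x]$ preserves the Heyting operations.

We say that $\chi$ is \textit{solvable at $P$} if there is a map $f : H_P \rightarrow T$ such that $\chi_{st}(x,y) \notin P$ whenever $f[x] = s$ and $f[y] = t$.
\end{body}

\begin{lemma}\label{lem:valid}
If $\chi$ is solvable at every marked prime filter of a model, then $\Phi_\chi$ holds in that model.
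\begin{proof}
Let $B$ be the interval from $D_1$ to $D_1 \sqcup (D_2 \sqcap Z)$. Since $D_2 = \nabla(D_1)$, this is a complete Boolean algebra. Let $\mathcal{M}$ be the set of marked prime filters, and put $\|h\| = \{P \in \mathcal{M} \mid h \in P\}$ for $h \in H$. By the prime filter theorem, $\|\cdot\|$ restricts to a Boolean embedding $B \rightarrow \Pow(\mathcal{M})$. By the extension theorem, this embedding has a Boolean left inverse $\rho$. For any $h \in H$, the element $D_1 \sqcup (h \sqcap D_2 \sqcap Z)$ of $B$ lies in the same marked filters as $h$, and so equals $\rho\|h\|$. Therefore $b \sqcap h \sqsubseteq \rho\|h\|$ for all $b \in B$.

Choose a solution $f_P$ at each $P \in \mathcal{M}$, and put
$$ k_t(x) := \rho\{P \in \mathcal{M} \mid f_P[x] = t\}. $$
Applying $\rho$ to the corresponding relations between subsets of $\mathcal{M}$, and using the last inequality, we get
\begin{gather}
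D_2 \sqcap Z \sqsubseteq \textstyle\bigsqcup_t k_t(x), \qquad k_s(x) \sqcap k_t(y) \sqcap \chi_{st}(x,y) \sqsubseteq D_1, \label{eq:col} \\
k_t(y) \sqcap (\neg\neg x \Leftrightarrow \neg\neg y) \sqsubseteq k_t(x). \label{eq:ext}
\end{gather}
Now define
$$ c_t := D_2 \sqcup \bigsqcup_{y \in H} \big(\Name(y) \sqcap (Z \Rightarrow k_t(y))\big). $$
The definition of $\Name$ gives $\Name(x) \sqcap \Name(y) \sqsubseteq D_2 \sqcup (\neg\neg x \Leftrightarrow \neg\neg y)$. By (\ref{eq:ext}) and distributivity,
$$ \Name(x) \sqcap c_t \sqsubseteq D_2 \sqcup (Z \Rightarrow k_t(x)). $$
Conversely, $\Name(x) \sqcap (D_2 \sqcup (Z \Rightarrow k_t(x))) \sqsubseteq c_t$ by the definition of $c_t$. Hence $\Link(c_t,x,k_t(x)) = \top$ for all $x$ and $t$. Given values $x,y$ for $X,Y$, take $K_t = k_t(x)$ and $K'_t = k_t(y)$. Then $\Col$ has the value $\top$ by (\ref{eq:col}). Thus $\Theta_\chi(\bar c) = \top$.
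\end{proof}
\end{lemma}

\subsection{Finite frames with enough names}

\begin{definition}\label{def:frame}
For a finite nonempty set $W$, the partial order $F_W$ has the following worlds:
\begin{enumerate}
\item the elements of $W$, which are maximal;
\item a world $p$ whose set of strict successors is $W$, and for each nonempty $a \subseteq W$ a further world $e_a$ whose set of strict successors is $a$;
\item for each $a \subseteq W$, a world $n_a$ whose strict successors are $p$, the elements of $W$, and $e_a$ if $a$ is nonempty;
\item a least world $r$.
\end{enumerate}
On the algebra of upsets of $F_W$, let $Z$ have the value $W \cup \{p\}$, and let $E$ have the value $W \cup \{e_a \mid \emptyset \neq a \subseteq W\}$. By \ref{body:rank}, the value of $D_i$ consists of the first $i$ groups of worlds, so the algebra has rank four. Each $a \subseteq W$ is itself an upset.
\end{definition}

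\begin{lemma}\label{lem:read}
Suppose that $r \Vdash \Theta_\chi(\bar c)$ in $F_W$. Then each world $n_a$ belongs to some $c_t$. Moreover, if $n_a \in c_s$ and $n_b \in c_t$, then $p \nVdash \chi_{st}(a,b)$.
\begin{proof}
The only possible world above $n_a$ in $E \setminus D_1$ is $e_a$. So $n_a \Vdash \Sub(x)$ holds precisely if $a \subseteq x$. All strict successors of $n_a$ lie in $D_2$, and it follows that $n_a \Vdash \Name(a)$.

Meets and joins of upsets are intersections and unions. Hence, given $a,b \subseteq W$, there are upsets $\bar k,\bar k'$ for which $r$ forces $\Col$ and all the formulas $\Link(c_t,a,k_t)$ and $\Link(c_t,b,k'_t)$. Since $n_a \notin D_2$, we have $n_a \in c_t$ precisely if $n_a \Vdash Z \rightarrow k_t$, that is, precisely if $p \in k_t$. Likewise $n_b \in c_t$ precisely if $p \in k'_t$. Both claims now follow by evaluating $\Col$ at $p$, which lies in $D_2 \cap Z$ but not in $D_1$.
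\end{proof}
\end{lemma}

\subsection{Two counterexamples}

\begin{body}\label{body:step}
Define the formulas
\begin{align*}
\At(X) &:= (\neg X \rightarrow D_1) \wedge \big(\forall Y.\ \neg(X \wedge Y) \vee \neg(X \wedge \neg Y)\big), \\
\Step(X,Y) &:= \neg(X \wedge \neg Y) \wedge \At(Y \wedge \neg X).
\end{align*}
Let $P$ be a marked prime filter of a model. If $\At(x) \in P$, then $[x] \neq 0$ by the first conjunct, and $[x]$ is an atom of $H_P$ by the second. So if $\Step(x,y) \in P$, then $[y]$ is the join of $[x]$ and an atom disjoint from it.

In $F_W$, we have $p \Vdash \At(x)$ precisely if $x \cap W$ has one element. For $a,b \subseteq W$, we have $p \Vdash \Step(a,b)$ precisely if $b$ is obtained by adding one new element to $a$.
\end{body}

\begin{proposition}\label{prop:compact}
There are formulas $\gamma_1,\gamma_2,\dots$ and $\Phi$ in the two free variables $Z,E$, such that $\{\gamma_m \mid m \geq 1\} \vDash \Phi$, while for each $m$ some $F_W$ satisfies $\gamma_1,\dots,\gamma_m$ and refutes $\Phi$.
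\begin{proof}
Put
$$ \gamma_m := \forall X_1 \dots X_m.\ Z \wedge \bigwedge_i \At(X_i) \wedge \neg\neg \bigvee_i X_i \ \rightarrow\ D_1. $$
Let $\Phi = \Phi_\chi$, where $T = \{0,1\}$ and
$$ \chi_{00} := \neg\neg X, \qquad \chi_{11} := \neg X, \qquad \chi_{01} := \Step(X,Y), \qquad \chi_{10} := \bot. $$

Let $P$ be a marked prime filter in a model of all the $\gamma_m$. Give an element of $H_P$ the colour $0$ if it is a finite, possibly empty, join of classes $[x]$ with $\At(x) \in P$. Give all other elements the colour $1$. The bottom has colour $0$, and the top has colour $1$ by the $\gamma_m$. If $[x]$ has colour $0$ and $\Step(x,y) \in P$, then $[y]$ has colour $0$. So $\chi$ is solvable at $P$, and $\Phi$ holds by Lemma~\ref{lem:valid}.

If $|W| > m$, then $\gamma_1,\dots,\gamma_m$ hold in $F_W$, since $p$ is the only world in $Z \setminus D_1$. Suppose that $r \Vdash \Phi$. By Lemma~\ref{lem:read}, we can colour the subsets of $W$ so that $\emptyset$ has colour $0$, the set $W$ has colour $1$, and adding one element never changes the colour from $0$ to $1$. This is impossible, as $W$ is finite.
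\end{proof}
\end{proposition}

\begin{body}
A \textit{tiling system} is a finite nonempty set $T$ with relations $R_h,R_v \subseteq T^2$. A \textit{tiling} of a subset of $\mathbb{N}^2$ is a map $g$ from it to $T$ such that $(g(i,l),g(i+1,l)) \in R_h$ and $(g(i,l),g(i,l+1)) \in R_v$ wherever these are defined. By compactness, a system tiles $\mathbb{N}^2$ precisely if it tiles every finite square. Berger~\cite{berger} proved that this property is undecidable. Its complement is recursively enumerable, so the property itself is not.
\end{body}

\begin{proposition}\label{prop:tiling}
From a tiling system one can compute a formula $\Phi$ which holds in every model if the system tiles $\mathbb{N}^2$, and is refuted in some $F_W$ otherwise.
\begin{proof}
Put
\begin{align*}
\mathrm{Hor}(X,Y) &:= \Step(X,Y) \wedge \neg(Y \wedge \neg X \wedge \neg U), \\
\mathrm{Ver}(X,Y) &:= \Step(X,Y) \wedge \neg(Y \wedge \neg X \wedge U).
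\end{align*}
Let $\chi_{st}$ be the disjunction which includes $\mathrm{Hor}$ if $(s,t) \notin R_h$, and $\mathrm{Ver}$ if $(s,t) \notin R_v$. The empty disjunction is $\bot$. Take $\Phi = \Phi_\chi$.

Suppose that $g$ tiles $\mathbb{N}^2$, and let $P$ be a marked prime filter of a model. Let $B$ be a finite subalgebra of $H_P$ which contains $[U]$. Give $b \in B$ the colour $g(i,l)$, where $i$ and $l$ are the numbers of atoms of $B$ below $b \sqcap [U]$ and below $b \sqcap \neg[U]$. Let $[x],[y] \in B$. If $\mathrm{Hor}(x,y) \in P$, then by \ref{body:step}, passing from $[x]$ to $[y]$ increases $i$ by one and preserves $l$. If $\mathrm{Ver}(x,y) \in P$, it increases $l$ by one and preserves $i$. So all constraints between elements of $B$ are met. Every finite subset of $H_P$ lies in such a $B$, and $T$ is finite. By compactness of classical propositional logic, $\chi$ is solvable at $P$. Lemma~\ref{lem:valid} shows that $\Phi$ holds.

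Suppose instead that the system does not tile $\{0,\dots,m\}^2$, where $m \geq 1$. Let $W = \{u_1,\dots,u_m,w_1,\dots,w_m\}$, and give $U$ the value $\{u_1,\dots,u_m\}$. Put $a(i,l) = \{u_1,\dots,u_i,w_1,\dots,w_l\}$. If $r \Vdash \Theta_\chi(\bar c)$, then by Lemma~\ref{lem:read} we can choose $g(i,l)$ with $n_{a(i,l)} \in c_{g(i,l)}$, and $g$ tiles the square. So $r \nVdash \Phi$.
\end{proof}
\end{proposition}

\subsection{The threshold}

\begin{corollary}\label{cor:negative}
Let $\mathcal{C}$ be any class of complete Heyting algebras which contains the finite ones of rank four. Then consequence over $\mathcal{C}$ is not compact, and the set of formulas valid in $\mathcal{C}$ is not recursively enumerable. Moreover, some formula holds in all models but is not derivable from $D_4$.
\begin{proof}
The first two claims follow from Propositions~\ref{prop:compact} and~\ref{prop:tiling}. If the third were false, then a system would tile $\mathbb{N}^2$ precisely if its formula were derivable from $D_4$. That condition is recursively enumerable.
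\end{proof}
\end{corollary}

\begin{theorem}\label{thm:main}
Let $\vDash_n$ denote consequence over all models of rank at most $n$, or alternatively over all topological models of rank at most $n$. In either case, the following are equivalent:
\begin{enumerate}
\item $n \leq 3$;
\item for all $\Gamma$ and $\varphi$, we have $\Gamma \vDash_n \varphi$ if and only if $\Gamma, D_n \vdash_2 \varphi$;
\item for all $\varphi$, we have $\vDash_n \varphi$ if and only if $D_n \vdash_2 \varphi$;
\item whenever $\Gamma \vDash_n \varphi$, there is a finite $\Gamma_0 \subseteq \Gamma$ with $\Gamma_0 \vDash_n \varphi$;
\item the set of $\varphi$ with $\vDash_n \varphi$ is recursively enumerable.
\end{enumerate}
\begin{proof}
If $n \leq 3$, then $D_n \vdash_2 D_3$. So (1) implies (2), by soundness and Corollary~\ref{cor:complete} applied to $\Gamma \cup \{D_n\}$. Clearly (2) implies (3) and (4), and (3) implies (5). Finite Heyting algebras are open set lattices, so (4) and (5) each imply (1) by Corollary~\ref{cor:negative}.
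\end{proof}
\end{theorem}

\section{Finitely many truth values}\label{sec:finite}

\begin{body}
The counterexamples above use arbitrarily large frames $F_W$. We now exclude this by the sentence
$$ \Fin_m := \forall X_0 \dots X_m.\ \bigvee_{i < l} (X_i \leftrightarrow X_l), $$
which says that there are at most $m$ truth values. This moves the threshold up by exactly one.
\end{body}

\begin{proposition}\label{prop:finitepos}
Suppose that $\Gamma \vdash_2 D_4 \wedge \Fin_m$ and $\Gamma \nvdash_2 \varphi$. Then some topological model of $\Gamma$ refutes $\varphi$.
\begin{proof}
If $\Gamma, D_3 \nvdash_2 \varphi$, use Corollary~\ref{cor:complete}. Otherwise let $j = 3$, let $A$ be the Lindenbaum algebra of $\Gamma$, and let $a = [\varphi]$. Then $d \sqsubseteq a \neq \top$, so $(a \Rightarrow d) \not\sqsubseteq d$ by (\ref{eq:lem}). Lemma~\ref{lem:henkin}, applied to the envelope $A[V]$, gives a homomorphism $g$ from $A$ to a stalk $M$ with $g(a) \sqsubseteq d$. The top of $M$ is join-irreducible and $\Fin_m^M = \top$, so $M$ has at most $m$ elements.

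Theorem~\ref{thm:embedding} gives an embedding $e : M^\circ \rightarrow \Omega\X$. As $M^\circ$ is finite, its identity extends to a homomorphism $\sigma : \Omega\X \rightarrow M^\circ$ with $\sigma e = \mathrm{id}$. Attach a single point to $\X$ along $\sigma$. Proposition~\ref{prop:gluing}(3), applied to the identity of $M$, gives an embedding $e' : M \rightarrow \Omega\X'$. The homomorphism $e'g$ defines the required model.
\end{proof}
\end{proposition}

\begin{body}\label{body:slash}
To prove underivability we use the slash of Kleene and Aczel~\cite{aczel}, which corresponds algebraically to the Sierpi{\'n}ski cone (see~\cite{pitts}). Let $A$ be an \LJ-algebra, and let $A^+ = A \cup \{\infty\}$ for a new element $\infty$. For a closed formula $\varphi$ with parameters in $A^+$, let $|\varphi| \in A$ be its value when $\infty$ is read as $\top$. Define \textit{slashed} formulas by recursion:
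\begin{itemize}
\item the parameter $\infty$ is slashed, while $\bot$ and the parameters from $A$ are not;
\item a conjunction is slashed if both conjuncts are, and a disjunction if some disjunct is;
\item $\varphi \rightarrow \psi$ is slashed if $|\varphi \rightarrow \psi| = \top$, and $\psi$ is slashed in case $\varphi$ is;
\item $\exists X.\varphi$ is slashed if $\varphi(a)$ is slashed for some $a \in A^+$;
\item $\forall X.\varphi$ is slashed if $|\forall X.\varphi| = \top$ and $\varphi(a)$ is slashed for all $a \in A^+$.
\end{itemize}
By induction on formulas, a slashed formula has the value $\top$. By another such induction, substituting a closed formula $\psi$ for a variable has the same effect as substituting the parameter $\infty$ if $\psi$ is slashed, and the parameter $|\psi|$ if it is not.

It follows by induction on derivations that, under any assignment of parameters to free variables, consequences of slashed formulas are slashed. The right rules for $\rightarrow$ and $\forall$ use the first observation and soundness in $A$. The left rule for $\forall$ and the right rule for $\exists$ use the second observation. The other rules are immediate.
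\end{body}

\begin{proposition}\label{prop:finiteneg}
Let $T = \{0,1\}$, let $\chi_{00}$ and $\chi_{11}$ be $\neg X \leftrightarrow \neg\neg Y$, and let $\chi_{01}$ and $\chi_{10}$ be $\bot$. Then $\Phi_\chi$ holds in every model, but $D_5, \Fin_m \nvdash_2 \Phi_\chi$ for some $m$.
\begin{proof}
The problem asks for complementary elements to have different colours. Any Boolean homomorphism $H_P \rightarrow \{0,1\}$ solves it, so $\Phi_\chi$ holds in every model by Lemma~\ref{lem:valid}.

Let $W = \{1,2\}$, let $H$ be the algebra of upsets of $F_W$, and put $m = |H| + 1$. Exchanging $1$ and $2$ induces an automorphism of $H$. Its fixed elements form a subalgebra $A$, which contains the values of $Z$ and $E$. No tuple $\bar c$ from $A$ has $\Theta_\chi(\bar c) = \top$. Otherwise Lemma~\ref{lem:read} would give a $t$ with $n_{\{1\}} \in c_t$. By symmetry $n_{\{2\}} \in c_t$ as well, while $p \Vdash \chi_{tt}(\{1\},\{2\})$, contrary to the same lemma. Hence $\Phi_\chi$ is not slashed over $A$.

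On the other hand, $D_4$, $D_5$ and $\Fin_m$ have the value $\top$ in $H$, and thus in $A$. For $a \in A^+$, the formula $a \vee (a \rightarrow D_4)$ is slashed: use the first disjunct if $a = \infty$, and the second otherwise. So $D_5$ is slashed. Any $m+1$ elements of $A^+$ include two equal ones, so $\Fin_m$ is slashed too. By \ref{body:slash}, $\Phi_\chi$ is not derivable from these sentences.
\end{proof}
\end{proposition}

\begin{theorem}\label{thm:finite}
If $n \leq 4$, then for every $m$ the calculus $\LJ + D_n + \Fin_m$ is strongly complete for its topological models, and hence for its complete Heyting algebra models. If $n \geq 5$, then for some $m$ it is not even weakly complete for either class.
\begin{proof}
Combine Propositions~\ref{prop:finitepos} and~\ref{prop:finiteneg}, using $D_i \vdash_2 D_{i+1}$.
\end{proof}
\end{theorem}

\begin{body}
We leave two questions open. The first is the exact complexity of validity in a fixed rank $n \geq 4$. The second concerns the bounded depth axioms $\mathrm{bd}_0 := \bot$ and $\mathrm{bd}_{n+1} := X_n \vee (X_n \rightarrow \mathrm{bd}_n)$, whose universal closures follow from the corresponding $D_n$ but can be strictly weaker. For example, an infinite set with the cofinite topology validates $\mathrm{bd}_2$ and has no finite rank. Corollary~\ref{cor:negative} applies to the complete algebras validating $\mathrm{bd}_n$ for each $n \geq 4$, but our completeness proof does not cover $\mathrm{bd}_2$ or $\mathrm{bd}_3$.
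\end{body}

\begin{thebibliography}{99}

\bibitem{aczel} P.~Aczel. Saturated intuitionistic theories. In \textit{Contributions to Mathematical Logic}, pages 1--11. North-Holland, 1968.

\bibitem{bcz} M.~Baaz, A.~Ciabattoni and R.~Zach. Quantified propositional G{\"o}del logics. In \textit{LPAR 2000}, LNAI 1955, pages 240--256. Springer, 2000.

\bibitem{berger} R.~Berger. The undecidability of the domino problem. \textit{Memoirs of the American Mathematical Society}, 66, 1966.

\bibitem{ding} Y.~Ding. On the logic of belief and propositional quantification. \textit{Journal of Philosophical Logic}, 50:1143--1198, 2021.

\bibitem{geuvers} H.~Geuvers. Conservativity between logics and typed $\lambda$ calculi. In \textit{Types for Proofs and Programs}, LNCS 806. Springer, 1994.

\bibitem{heindorf} L.~Heindorf and L.~B.~Shapiro. \textit{Nearly Projective Boolean Algebras}. Lecture Notes in Mathematics 1596. Springer, 1994.

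\bibitem{holliday} W.~H.~Holliday. A note on algebraic semantics for S5 with propositional quantifiers. \textit{Notre Dame Journal of Formal Logic}, 60:311--332, 2019.

\bibitem{kocsis} Z.~A.~Kocsis. Two applications of the point-free coderivative. arXiv:2609.29436, 2026.

\bibitem{koppelberg} S.~Koppelberg. \textit{Handbook of Boolean Algebras}, volume~1. North-Holland, 1989.

\bibitem{kremer97} P.~Kremer. On the complexity of propositional quantification in intuitionistic logic. \textit{Journal of Symbolic Logic}, 62:529--544, 1997.

\bibitem{kremer18} P.~Kremer. Completeness of second-order propositional S4 and H in topological semantics. \textit{Review of Symbolic Logic}, 11:507--518, 2018.

\bibitem{litak} T.~Litak. Constructive modalities with provability smack. arXiv:1708.05607, 2017.

\bibitem{pitts} A.~M.~Pitts. A note on the topos-inadmissibility of free Heyting algebras. arXiv:2611.28247, 2026.

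\bibitem{simmons} H.~Simmons. An algebraic version of Cantor--Bendixson analysis. In \textit{Categorical Aspects of Topology and Analysis}, Lecture Notes in Mathematics 915. Springer, 1982.

\bibitem{skvortsov} D.~Skvortsov. Non-axiomatizable second order intuitionistic propositional logic. \textit{Annals of Pure and Applied Logic}, 86:33--46, 1997.

\bibitem{lectures} M.~H.~S{\o}rensen and P.~Urzyczyn. \textit{Lectures on the Curry--Howard Isomorphism}. Elsevier, 2006.

\bibitem{wraith} G.~Wraith. Artin glueing. \textit{Journal of Pure and Applied Algebra}, 4:345--348, 1974.

\bibitem{zdanowski} K.~Zdanowski. On second order intuitionistic propositional logic without a universal quantifier. \textit{Journal of Symbolic Logic}, 74:157--167, 2009.

\bibitem{zdanowski-reals} K.~Zdanowski. Second order intuitionistic propositional logic of the real line is decidable. arXiv:1612.07167, 2016.

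\end{thebibliography}

\end{document}
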